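# Global existence and uniqueness for the sharp-interface biofilm model with hydrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the biofilm model of Eberl, Parker and van Loosdrecht, biomass spreads by degenerate diffusion, and the fluid that carries the nutrient occupies exactly the set where the biomass vanishes. We prove that this free boundary problem has global weak solutions in two and three dimensions. In two dimensions the solution is unique if there are finitely many initial colonies. For creeping flow it is unique in both dimensions, with no such condition. No smallness of the data and no regularity of the interface is assumed, and the results hold through the merging of colonies and the clogging of pores.

## 1. Introduction

### 1.1. The model and earlier work

Let $\Omega\subset\mathbb R^n$, $n\in\{2,3\}$, be a bounded smooth domain. The model of Eberl, Parker and van Loosdrecht [6], in the form recalled in [8] and with a body force $g$, couples the biomass density $u$, the nutrient $w$ and the velocity $v$:

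$$u_t=\Delta\beta(u)+(f(w)-b)u\quad\text{in }\Omega,\tag{1.1}$$

$$w_t+v\cdot\nabla w=\operatorname{div}(d(u)\nabla w)-f(w)u\quad\text{in }\Omega,\tag{1.2}$$

$$v_t+v\cdot\nabla v-\nu\Delta v+\nabla\pi=g,\quad\operatorname{div}v=0\quad\text{in }\{u=0\},\qquad v=0\quad\text{in }\{u>0\}.\tag{1.3}$$

Here $\beta(0)=0$ and $\beta'(u)=D(u)=d_0u^p(1-u)^{-q}$. The flow depends on $u$ through the set $\{u>0\}$, which is not a continuous function of $u$: an arbitrarily small amount of biomass can block a channel.

The previous results known to me remove or relax this coupling.

* Efendiev, Zelik and Eberl [7] proved existence and uniqueness without flow. Hissink Muller and Sonner [10] and Mitra and Sonner [13] extended this theory, without coupling it to a flow equation.
* Gokieli, Kenmochi and Niezgódka [8] replaced the sharp interface by a constraint $|v|\le p_0(\rho_\varepsilon*u)$, with a fixed mollifier and a fixed transition layer. They proved existence for this relaxed model; see [9] for an additional hypothesis that is needed. They left the sharp-interface problem open [8, Remark 6.2].
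* Alhammali and Majdoub [1] treated a permeable biofilm with Brinkman flow and nondegenerate diffusion. They gave an existence theorem and a conditional uniqueness result in two dimensions.

We solve the unrelaxed system (1.1)–(1.3).

### 1.2. Results

**Assumptions.** Let $d_0,\nu>0$, $b\ge0$, $p>1$ and $q\ge1$. Let $d$ be positive and Lipschitz on $[0,1]$. Let $f\in C^1([0,1])$ satisfy $f(0)\le0\le f(1)$, as the Monod law does.

Let $\Gamma_0$ be a nonempty union of components of $\partial\Omega$. For example, $\Gamma_0$ may be all of $\partial\Omega$, or the outer wall of a container holding solid grains. We impose $u=0$ on $\Gamma_0$, no flux of $u$ on the rest of $\partial\Omega$, and no flux of $w$ and $v=0$ on $\partial\Omega$.

The datum $u_0$ is Hölder continuous on $\overline\Omega$, with $0\le u_0<1$ and $u_0=0$ on $\Gamma_0$. Further, $0\le w_0\le1$, $v_0\in L^2(\Omega)^n$ is solenoidal, and $g\in L^2_{\rm loc}([0,\infty);L^2)$.

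**Notation.** We write $\|\cdot\|_r$ for the $L^r(\Omega)$ norm, $(\cdot,\cdot)$ for the $L^2$ product, and $\|\cdot\|_{2,2}$ for the space-time $L^2$ norm. The space $H^1_{\Gamma_0}$ consists of the $H^1$ functions vanishing on $\Gamma_0$. Put

$$V=\{y\in H^1_0(\Omega)^n:\operatorname{div}y=0\},\qquad((y,\phi))=\nu\int\nabla y:\nabla\phi,\qquad\|y\|^2=((y,y)).$$

Elements of $V$ are extended by zero. Given a continuous $u$, set

$$P(t)=\{x\in\Omega:u(x,t)>0\},\qquad V(t)=\{y\in V:y=0\text{ a.e. in }P(t)\}.$$

Let $\Pi(t)$ be the orthogonal projection of $V$ onto $V(t)$.

**Definition.** A *weak solution* is a triple $(u,w,v)$ on $\Omega\times(0,\infty)$ with the following properties for every $T$.

1. $u\in C(\overline\Omega\times[0,T])$, $0\le u<1$, $u(0)=u_0$, $\beta(u)\in L^2(0,T;H^1_{\Gamma_0})$, and (1.1) holds in $(H^1_{\Gamma_0})^*$.
2. $w\in L^2(0,T;H^1)\cap H^1(0,T;(H^1)^*)$, $0\le w\le1$, $w(0)=w_0$, and (1.2) holds in $(H^1)^*$.
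3. $v\in L^\infty(0,T;L^2)\cap L^2(0,T;V)$, $v(t)\in V(t)$ for a.e. $t$, and
$$\int_0^\infty\big[-(v,\phi')+((v,\phi))-(v,v\cdot\nabla\phi)\big]dt=\int_0^\infty(g,\phi)\,dt+(v_0,\phi(0))\tag{1.4}$$
for all $\phi\in H^1(0,\infty;V)$ with bounded support such that $\phi(t)\in V(t)$ for all $t$.

In the *creeping flow model*, $g\in L^2(\Omega)^n$ is independent of time, and condition 3 is replaced by the Stokes problem

$$v(t)\in V(t),\qquad((v(t),\phi))=(g,\phi)\quad\text{for all }\phi\in V(t).\tag{1.5}$$

Equivalently, $v(t)=\Pi(t)y_g$, where $y_g\in V$ represents the functional $(g,\cdot)$.

**Theorem A (existence).** *For $n=2,3$, system (1.1)–(1.3) has a weak solution. It satisfies*

$$\tfrac12\|v(t)\|_2^2+\int_s^t\|v\|^2\le\tfrac12\|v(s)\|_2^2+\int_s^t(g,v)$$

*for $s=0$ (with $v(0)=v_0$) and for a.e. $s>0$, in each case for a.e. $t>s$. The creeping flow model also has a weak solution.*

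**Theorem B (uniqueness).**

*(a) If $n=2$ and $\{u_0>0\}\cap\Omega$ has finitely many components, the weak solution of (1.1)–(1.3) is unique.*

*(b) For $n=2,3$, the weak solution of the creeping flow model is unique.*

Uniqueness for (1.3) with $n=3$ is not claimed, since for $u_0=0$ it is the question of uniqueness of weak Navier–Stokes solutions. We construct solutions as limits of a drag penalization, and do not study the limit of the particular relaxation in [8]. That paper allows more general $\beta$ and $\Gamma_0$ for its relaxed model.

### 1.3. Method

We measure the distance between two free boundaries by a dilation of *time*. This leads to three estimates.

1. The time at which biomass reaches a point is a Lipschitz function of the growth rate, measured in a weighted $L^\infty_xL^1_t$ norm (Proposition 3.2).
2. The Stokes system has maximal $L^2$ regularity on the rough shrinking planar domains generated by the biomass (Proposition 5.3).
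3. The velocity is a Lipschitz function of the arrival times (Section 6).

Lemma 3.1 is a variant of the estimates of Bénilan–Crandall [2] and Crandall–Pierre [5]. Time integration in Proposition 3.2 is the Baiocchi transform, used for tumour models with nutrients in [4, 11]. Time discretization on variable Hilbert spaces appears in Savaré [15], under stronger hypotheses on the time dependence. We also use Widman's hole filling and Aubin–Nitsche duality.

## 2. Standard facts

Put $L=1+b+\max|f|$ and $\gamma=1/p<1$. Constants may depend on the data and on a time horizon $T$.

**The biomass equation.** For measurable $a$ with $|a|\le L$, the equation

$$u_t=\Delta\beta(u)+au\tag{2.1}$$

has exactly one solution in the class of condition 1 (see [10, 16]). It is the locally uniform limit of positive classical solutions, obtained by smoothing $a$ and $u_0$ and raising the initial and Dirichlet data slightly.

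These solutions satisfy $u\le M$ for a constant $M<1$. A barrier is $\beta^{-1}(C+\zeta)$, where $-\Delta\zeta=L$ with the homogeneous boundary conditions of $u$. They are bounded in a Hölder space on $\overline\Omega\times[0,T]$, by the interior and boundary estimates of [14], and $\beta(u)$ is bounded in $L^2(0,T;H^1)$. All these bounds depend on $a$ only through $L$. On $[0,M]$ we have $\beta(r)\asymp rD(r)\asymp r^{p+1}$.

Two solutions with coefficients $a_1,a_2$ satisfy Kato's inequality

$$\partial_t(u_2-u_1)_+-\Delta(\beta(u_2)-\beta(u_1))_+\le L(u_2-u_1)_++|a_1-a_2|u_1.\tag{2.2}$$

Such inequalities are always understood against nonnegative test functions in $H^1_{\Gamma_0}$.

**The nutrient equation.** Given $u$ as above and $v\in L^2(0,T;V)$, equation (1.2) has a unique solution in the class of condition 2 [8, Proposition 4.1].

Since $d(u)$ is Hölder continuous, the Neumann Green function $\mathcal G(x,t;y,s)$ of $\partial_t-\operatorname{div}(d(u)\nabla)$ satisfies

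$$|\mathcal G|+(t-s)^{1/2}\big(|\nabla_x\mathcal G|+|\nabla_y\mathcal G|\big)\le C(t-s)^{-n/2}e^{-c|x-y|^2/(t-s)}.\tag{2.3}$$

This is the Gaussian bound [3] combined with the local gradient estimate for the conormal problem [12]. The constants depend on $u$ only through its Hölder norm.

Let $\mathbf F\in L^2_tL^2_x$ and $h\in L^1_tL^2_x$. The energy solution of $z_t-\operatorname{div}(d(u)\nabla z+\mathbf F)=h$ with the natural boundary condition is given by Duhamel's formula, with source term $\iint(\mathcal Gh-\nabla_y\mathcal G\cdot\mathbf F)$. Define

$$|z|_{r,t}=\Big\|\int_0^t|z(\cdot,s)|\,ds\Big\|_r .$$

If $z(0)=0$, then (2.3), Fubini's theorem and Hölder's inequality give

$$|z|_{\infty,t}\le Ct^{\frac12-\frac n{2r}}|\mathbf F|_{r,t}+Ct^{1-\frac n{2\ell}}|h|_{\ell,t}\qquad(r>n,\ \ell>n/2).\tag{2.4}$$

## 3. The set occupied by the biomass

**Lemma 3.1.** *A solution of (2.1) satisfies*

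$$u(x,s)\le C(t/s)^\gamma u(x,t)\qquad(0<s<t\le2T).$$

*In particular $P(t)$ is nondecreasing and $V(t)$ is nonincreasing in $t\ge0$.*

*Proof.* It suffices to treat positive classical solutions. For $\kappa\ge1$ let $\Phi_\kappa(r)=D^{-1}(\kappa D(r))$. This is the flow, at time $\log\kappa$, of the vector field

$$X(r)=\frac{D(r)}{D'(r)}=\Big(\frac pr+\frac q{1-r}\Big)^{-1}.$$

We have $X(r)\le\gamma r$, and $X(r)\ge cr$ on $[0,M]$. Moreover $X$ is concave, being a multiple of the harmonic mean of two positive affine functions. Hence $\Phi_\kappa'(r)=\exp\int_0^{\log\kappa}X'(\Phi_{e^\sigma}(r))\,d\sigma$ is positive and nonincreasing in $r$. It follows that

$$r\le\Phi_\kappa(r)\le\kappa^\gamma r,\qquad\Phi_\kappa''\le0,\qquad r\Phi'_\kappa(r)\le\Phi_\kappa(r).$$

Let $\Lambda=2L/c$, $t_*\in[0,s)$ and $\kappa_*\ge1$. Define $\xi(\sigma)$ by $\xi(t_*)=t_*$ and $\xi'=\kappa:=\kappa_*e^{\Lambda(\xi-t_*)}$, so that $\kappa'=\Lambda\kappa^2$. Put $\bar u(\sigma)=\Phi_{\kappa(\sigma)}(u(\xi(\sigma)))$.

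Since $\nabla\beta(\bar u)=\kappa\Phi_\kappa'(u)\nabla\beta(u)$, concavity gives $\Delta\beta(\bar u)\le\kappa\Phi'_\kappa(u)\Delta\beta(u)$. Therefore, wherever $\bar u\le M$,

$$\bar u_\sigma-\Delta\beta(\bar u)\ge\Lambda\kappa X(\bar u)-L\kappa\bar u\ge L\bar u .$$

Also $\bar u\ge u$ at time $t_*$ and on $\Gamma_0$, and $\bar u$ satisfies the no-flux condition. Comparison, which uses the inequality only where $\bar u<u\le M$, gives $u\le\bar u$.

We have $\xi(s)=t$ exactly when

$$\kappa_*=\frac{1-e^{-\Lambda(t-t_*)}}{\Lambda(s-t_*)}.$$

If this number is at least $1$ for $t_*=0$, take $t_*=0$; then $\kappa_*\le t/s$. Otherwise choose $t_*$ so that it equals $1$, which is possible because it tends to infinity as $t_*\uparrow s$. In both cases $u(s)\le\bar u(s)\le(e^{\Lambda t}t/s)^\gamma u(t)$. The inclusion $P(0)\subset P(t)$ follows by continuity. ∎

**Proposition 3.2 (stability of the free boundary).** *There are constants $K,C$ with the following property. Let $u_1,u_2$ solve (2.1) with coefficients $a_1,a_2$ and the same initial datum. Let $t_1\le T$ and*

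$$\theta=\Big\|\int_0^{t_1}|a_1-a_2|(\cdot,s)\,(t_1/s)^\gamma ds\Big\|_\infty,\qquad\lambda=1+K\theta .$$

*If $\lambda\le2$, then for $0\le t\le t_1$,*

$$P_2(t)\subset P_1(\lambda t),\qquad P_1(t)\subset P_2(\lambda t),\qquad|u_1-u_2|_{\infty,t}\le C\theta t.$$

*Proof.* **Step 1: a subsolution.** Put $\hat u=\max(u_1,u_2)$ and

$$W(t)=\int_0^te^{-Ls}\big(\beta(\hat u)-\beta(u_1)\big)ds .$$

For a large constant $N$ chosen below, let

$$\eta(t)=\theta(e^{Nt}-1),\qquad\xi(t)=t+\eta(t),\qquad K=Ne^{NT}.$$

Then $\eta'=N(\eta+\theta)\le K\theta\le1$ and $\xi(t)\le\lambda t$. Until $N$ is chosen, constants do not depend on it.

Write $m=u_1(x,\xi(t))$. By Lemma 3.1,

$$u_1(x,s)\le C(t/s)^\gamma m\qquad(0<s\le\xi(t)).\tag{3.1}$$

Multiplying (2.2) by $e^{-Lt}$ and integrating in time gives

$$e^{-Lt}(\hat u-u_1)-\Delta W\le C\theta m .\tag{3.2}$$

**Step 2: a supersolution.** Define $\bar u$ by $\beta(\bar u)=\xi'(t)\beta(m)$. Set $Y(t)=\int_t^{\xi(t)}\beta(u_1)\,ds$ and

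$$\overline W(t)=\int_0^te^{-Ls}\big(\beta(\bar u)-\beta(u_1)\big)ds=e^{-Lt}Y(t)+L\int_0^te^{-Ls}Y(s)\,ds .$$

By (2.1), $\Delta Y(t)=m-u_1(t)-\int_t^{\xi(t)}a_1u_1$. Hence

$$\begin{aligned}e^{-Lt}(\bar u-u_1)-\Delta\overline W={}&e^{-Lt}(\bar u-m)+e^{-Lt}\int_t^{\xi(t)}a_1u_1+L\int_0^te^{-Ls}\Big(\int_s^{\xi(s)}a_1u_1\Big)ds\\&-L\int_0^te^{-Ls}\big[u_1(\xi(s))-u_1(s)\big]ds .\end{aligned}$$

Since $r\beta'(r)\le C\beta(r)$ on $[0,\beta^{-1}(2\beta(M))]$, we have $\bar u-m\ge c\eta'm$. By (3.1) and $\gamma<1$, the second and third terms are at least $-C\eta m$.

For the last integral use $e^{-Ls}\le e^{L\eta(t)}e^{-L\xi(s)}\xi'(s)$ and change variables. This bounds it from above by

$$(e^{L\eta(t)}-1)\int_0^{\xi(t)}u_1+\int_t^{\xi(t)}u_1\le C\eta m .$$

Altogether,

$$e^{-Lt}(\bar u-u_1)-\Delta\overline W\ge\big(cN(\eta+\theta)-C\eta\big)m .$$

Fix $N$ so large that this dominates the right side of (3.2). Then $Z=W-\overline W$ satisfies, for every $t\le t_1$,

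$$e^{-Lt}(\hat u-\bar u)-\Delta Z\le0,\qquad Z_t=e^{-Lt}\big(\beta(\hat u)-\beta(\bar u)\big),\qquad Z(0)=0 .\tag{3.3}$$

**Step 3: comparison.** Suppose that for some $\delta>0$ the continuous function $Z-\delta t$ has a positive maximum on $\overline\Omega\times[0,t_1]$, attained at time $t_*>0$. At every maximum point of $Z(\cdot,t_*)$ we have $Z_t\ge\delta$, hence $\hat u>\bar u$.

By compactness, $\hat u>\bar u$ on $\{Z(\cdot,t_*)>k\}$ for some $k>0$ slightly below $\max Z(\cdot,t_*)$. Testing (3.3) with $(Z(\cdot,t_*)-k)_+$ gives a contradiction. Thus $W\le\overline W$.

**Step 4: conclusions.** For $s\le t$, Lemma 3.1 gives $Y(s)\le C\theta s(t/s)^{1+\gamma}u_1(x,\lambda t)^{p+1}$. Therefore

$$\int_0^t\big(\beta(u_2)-\beta(u_1)\big)_+(x,s)\,ds\le C\theta t\,u_1(x,\lambda t)^{p+1}.\tag{3.4}$$

If $u_1(x,\lambda t)=0$, then $u_1(x,\cdot)=0$ on $[0,t]$, and (3.4) gives $u_2(x,t)=0$. This proves the first inclusion, and the second is symmetric.

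For the last assertion fix $x$. Since $|\beta(u_1)-\beta(u_2)|\ge c\,\hat u^p|u_1-u_2|$, inequality (3.4) and its symmetric version give

$$\int_0^{s}\hat u^p|u_1-u_2|\le C\theta t\,\hat u(\lambda s)^{p+1}\qquad(s\le t).$$

For $j\ge0$ let $I_j=\{s\le t:2^{-j-1}<\hat u(s)\le2^{-j}\}$. If $I_j\neq\emptyset$, let $s_j=\sup I_j$, so that $\hat u(s_j)\le2^{-j}$. Taking $s=s_j/\lambda$ gives

$$\int_{I_j\cap[0,s_j/\lambda]}|u_1-u_2|\le C\theta t\,2^{-j}.$$

The rest of $I_j$ has measure at most $K\theta t$, and there $|u_1-u_2|\le2^{-j}$. Summing over $j$ finishes the proof. ∎

Let $S(t)=\overline{P(t)}\cup(\mathbb R^n\setminus\Omega)$ be the *solid set*.

**Lemma 3.3.** *(a) There are $\epsilon,r_0>0$ such that, for $t\le T$ and $r\le r_0$, the set $S(t+r)$ lies within distance $r^{1/2+\epsilon}$ of $S(t)$.*

*(b) Every component of $P(t)$ contains a component of $P(0)$.*

*Proof.* (a) Let $\sigma$ be the Hölder exponent of $u$ in time, choose $2\epsilon<p\sigma$, and put $\rho=r^{1/2+\epsilon}$. Suppose $\operatorname{dist}(x_0,S(t))>\rho$. Then $u\le Cr^\sigma$ on $\overline B_\rho(x_0)\times[t,t+r]$.

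For positive classical solutions, the pressure $\varpi=\int_0^uD(z)z^{-1}dz$ satisfies

$$\varpi_s=D(u)(\Delta\varpi+a)+|\nabla\varpi|^2,$$

and $D(u)\asymp\varpi\asymp u^p$ for $u\le1/2$. For small $c$, $r$ and $\delta>0$, the function

$$\bar\varpi=e^{(s-t)/r}\big(\delta+c|x-x_0|^2/r\big)$$

is a supersolution on this cylinder. Indeed $\bar\varpi_s=\bar\varpi/r$, while the right side of the equation is at most $C(c/r+L)\bar\varpi$.

For small $r$ we have $cr^{2\epsilon}\ge Cr^{p\sigma}$, so $\bar\varpi$ exceeds the pressure of $u$ by at least $\delta$ on the parabolic boundary. Compare with the classical approximations, pass to the limit, and let $\delta\to0$. This gives $u(x_0,t+r)=0$.

(b) Let $t>0$. The function $U=\int_0^te^{-Ls}\beta(u)\,ds$ is continuous, its positivity set in $\Omega$ is $P(t)$, and $e^{-Lt}u(t)-\Delta U\le u_0$. If $O$ is a component of $P(t)$, then $U1_O\in H^1_{\Gamma_0}$, as the limit of $(U-\delta)_+1_O$. Testing with it gives $\int_Ou_0U>0$. So $O$ meets $P(0)$, and it contains a component of $P(0)$ because $P(0)\subset P(t)$. ∎

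## 4. Proof of Theorem A

**Step 1: approximation.** For $k\in\mathbb N$ consider the following system.

* $u_k$ solves (2.1) with $a_k=f(\tilde w_k)-b$. Here $\tilde w_k(t)=w_k(t-1/k)$, and $w_k=w_0$ for negative times.
* $v_k$ is a Leray–Hopf solution, in all of $\Omega$, of the Navier–Stokes system with the additional drag term $ku_kv_k$.
* $w_k$ solves (1.2) with $u_k$ and $v_k$.

Because of the delay, these problems can be solved in this order on successive intervals of length $1/k$. The energy inequality gives

$$\sup_{t\le T}\|v_k\|_2^2+\int_0^T\mathcal E_k\,dt\le C,\qquad\mathcal E_k(t):=\|v_k(t)\|^2+k\int_\Omega u_k|v_k|^2 .$$

By Section 2 and the Aubin–Lions lemma, a subsequence has the following limits on every bounded time interval:

* $u_k\to u$ uniformly, and $\beta(u_k)\rightharpoonup\beta(u)$ in $L^2H^1$;
* $w_k\to w$ strongly in $L^2L^2$ and weakly in $L^2H^1$;
* $v_k\rightharpoonup v$ in $L^2V$ and weakly-$*$ in $L^\infty L^2$.

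These limits satisfy conditions 1 and 2. Since $u_kv_k\to0$ in $L^2L^2$, we have $uv=0$, that is, $v(t)\in V(t)$ for a.e. $t$.

**Step 2: convergence of the free boundaries.** Let $0<\rho<1$ and $t>\rho$. Apply Duhamel's formula from time $t-\rho$, with $\mathbf F=-v_kw_k$. By (2.3), $w_k(t)$ is the sum of a function with Lipschitz constant $C\rho^{-1/2}$ and a remainder bounded by

$$C\rho+C\int_{t-\rho}^t(t-s)^{-3/4}\|v_k(s)\|_6\,ds .$$

If $M_\rho$ denotes averaging over $B_\rho(x)\cap\Omega$, it follows that

$$\int_0^T\|w_k-M_\rho w_k\|_\infty\,dt\le C\rho^{1/4}.$$

The same bound holds for $w$ by lower semicontinuity, and for $\tilde w_k$ up to an error $1/k$. Since $M_\rho:L^1\to L^\infty$ is bounded, we obtain $\int_0^T\|\tilde w_k-w\|_\infty\,dt\to0$.

The integrand is bounded and $s^{-\gamma}$ is integrable. So Proposition 3.2 applies to $u_k$ and $u$ with $\theta\to0$. There are therefore $\lambda_k\to1$ such that

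$$P(t/\lambda_k)\subset P_k(t)\subset P(\lambda_kt)\qquad(t\le T).\tag{4.1}$$

**Step 3: compactness of the velocities.** Let $t'<T$, $h>0$ and $\phi\in V(t')$. By (4.1), $u_k\phi=0$ on $[0,t'-h]$ for large $k$. On that interval $\frac d{dt}(v_k,\phi)$ is bounded in $L^{4/3}$. Hence $(v_k(t),\phi)\to(v(t),\phi)$ for a.e. $t<t'$.

The monotone family $\Pi(t)$ is strongly continuous outside a countable set, because $V$ is separable. Taking rational $t'$ and countable dense sets of $\phi$, we conclude that for a.e. $t$,

$$(v_k(t)-v(t),\phi)\to0\quad\text{for all }\phi\in V(t).\tag{4.2}$$

Fix such a $t$ with $v(t)\in V(t)$. Any subsequence on which $\mathcal E_k(t)$ is bounded has a further subsequence along which $v_k(t)$ converges in $L^2$ to an element of $V(t)$. By (4.2), this element is $v(t)$. Consequently, for every $\delta>0$,

$$\big(\|v_k(t)-v(t)\|_2^2-\delta\mathcal E_k(t)\big)_+\to0 .$$

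Dominated convergence gives $\limsup\int_0^T\|v_k-v\|_2^2\le C\delta$. Hence $v_k\to v$ in $L^2L^2$.

**Step 4: the limit.** Let $\phi$ be a test function for (1.4). By (4.1), the drag term vanishes against $\phi(\cdot+h)$ for large $k$. Letting $k\to\infty$ and then $h\to0$ gives (1.4). The energy inequality passes to the limit by strong convergence and lower semicontinuity.

For creeping flow take $v_k(t)=\Pi_k(t)y_g$. The convergence of $u_k$ and $w_k$, and Step 2, are unchanged. By (4.1), $\Pi_k(t)y_g\to\Pi(t)y_g$ at every continuity point of $\Pi$, which gives (1.5). ∎

## 5. The Stokes system on a shrinking planar domain

In this section $n=2$, the function $u$ solves (2.1), and the initial set $P(0)$ has finitely many components.

By Lemma 3.3(b), $S(t)$ is a finite union of closures of connected open sets whose diameters are bounded below. These are the components of $P(t)$ and of $\mathbb R^2\setminus\overline\Omega$. Every $y\in V(t)$ vanishes a.e. on them.

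Fix $t_0\ge0$. The finitely many components of $S(t_0)$ are at positive distance from each other. For $t$ slightly larger than $t_0$, Lemma 3.3 shows that each component of $S(t)$ contains a component of $S(t_0)$ and lies close to it.

*From now on time is measured from $t_0$.* There are thus $\tau_0,\rho_0>0$ such that, for $0\le t\le\tau_0$, distinct components of $S(t)$ are more than $8\rho_0$ apart, and the open sets above have diameter greater than $8\rho_0$. Constants may depend on $t_0$. The time $t_0$ may itself be an instant at which colonies touch.

We write **$A(t)y=F$** to mean that $y\in V(t)$, $F\in L^2$, and $((y,\phi))=(F,\phi)$ for all $\phi\in V(t)$. The open $\rho$-neighbourhood of a set $E$ is denoted by $E_\rho$.

**Lemma 5.1.** *Let $0\le t\le\tau_0$, $y\in V(t)$ and $\rho\le\rho_0$. Let $E$ be either $S(t)$ or a single point. There is $e\in V(t)$, vanishing outside $E_{2\rho}$, such that $\nabla e=\nabla y$ on $E_\rho$ and*

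$$\|e\|+\rho^{-1}\|e\|_2\le C\|\nabla y\|_{L^2(E_{6\rho})}.$$

*If $E=S(t)$, then also $e=y$ on $E_\rho$.*

*Proof.* Write $y=\nabla^\perp\psi$ with $\psi\in H^2_{\rm loc}(\mathbb R^2)$. The function $\psi$ is continuous and takes finitely many values on $S(t)$. It is therefore constant on each component of $S(t)$.

Let $x\in S(t)$ and $r\le4\rho_0$. Every circle $\partial B_s(x)$ with $s<r$ meets an open set on which $y=0$. Poincaré's inequality on these circles, followed by the embedding $H^2\subset C^0$, gives

$$r^{-2}\|\psi-\psi(x)\|_{L^2(B_r(x))}+r^{-1}\|y\|_{L^2(B_r(x))}\le C\|\nabla y\|_{L^2(B_r(x))}.\tag{5.1}$$

Choose a cutoff $\chi$ supported in $E_{2\rho}$, with $\chi=1$ on $E_\rho$ and $|\nabla^j\chi|\le C\rho^{-j}$ for $j\le2$. Put $e=\nabla^\perp(\chi(\psi-\ell))$, with $\ell$ chosen as follows.

* If $E=S(t)$, let $\ell$ be the locally constant function on $E_{2\rho}$ that equals $\psi$ on $S(t)$. Sum the square of (5.1) over the balls $B_{3\rho}(x_j)$, where $\{x_j\}$ is a maximal $\rho$-separated subset of $S(t)$.
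* If $E$ is a point and $E_{2\rho}$ contains some $x\in S(t)$, let $\ell=\psi(x)$ and use (5.1) with $r=4\rho$. The ball $E_{2\rho}$ meets only one component of $S(t)$.
* If $E$ is a point and $E_{2\rho}$ misses $S(t)$, let $\ell$ be the affine function given by Poincaré's inequality on $E_{2\rho}$.

In each case the stated bound holds. Also $\chi(\psi-\ell)=0$ on $S(t)$, so $e\in V(t)$. ∎

We call a family *admissible* if it has the form $t\mapsto V(\sigma(t))$, $t\in\mathbb R$, where $\sigma:\mathbb R\to[0,\tau_0]$ is nondecreasing and 1-Lipschitz. For the rest of this section, $V(t)$, $\Pi(t)$ and $A(t)$ refer to such a family. Constants do not depend on $\sigma$, and distances to subspaces are taken in $V$.

**Lemma 5.2.** *There are $\epsilon_1,r_1>0$ such that the following hold for all $t$ and all $0<r\le r_1$.*

*(a) For $y\in V(t)$ there is $e$ with $y-e\in V(t+r)$ and*
$$\|e\|^2+r^{-1}\|e\|_2^2\le C\operatorname{dist}(y,V(t+r))^2 .$$

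*(b) If $A(t)y=F$, then*
$$\operatorname{dist}(y,V(t+r))^2\le Cr^{2\epsilon_1}\big(\|y\|^2+r\|F\|_2^2\big).$$

*(c) If $A(t)y=F$ and $B\in H^1_0(\Omega)$, then*
$$\|B\nabla y\|_2^2\le C\|\nabla B\|_2^2\|y\|^2+C\|B\|_2\|\nabla B\|_2\|y\|\,\|F\|_2 .$$

*Proof.* Since $\sigma$ is nondecreasing and 1-Lipschitz, it suffices to consider the original family on $[0,\tau_0]$.

(a) Apply Lemma 5.1 to $y-\Pi(t+r)y$, with $E=S(t)$ and $\rho=\sqrt r$. By Lemma 3.3(a), $E_\rho\supset S(t+r)$.

(b) Let $E$ be $S(t)$ or a point, and put $N(\rho)=\int_{E_\rho}|\nabla y|^2$. Testing $A(t)y=F$ with the field $e$ of Lemma 5.1 gives

$$\begin{aligned}N(\rho)&\le C\big[(N(6\rho)-N(\rho))^{1/2}+\rho\|F\|_2\big]N(6\rho)^{1/2}\\&\le C\big(N(6\rho)-N(\rho)\big)+\tfrac12N(6\rho)+C\rho^2\|F\|_2^2 .\end{aligned}$$

Thus $N(\rho)\le\vartheta N(6\rho)+C\rho^2\|F\|_2^2$ with $\vartheta<1$. Iteration gives $\alpha>0$ such that

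$$N(\rho)\le C(\rho/R)^{2\alpha}\big(\|y\|^2+R^2\|F\|_2^2\big)\qquad(\rho\le R\le R_0),\tag{5.2}$$

where $R_0$ is any fixed number.

Now take $E=S(t)$ and $\rho=2r^{1/2+\epsilon}$. Lemmas 3.3(a) and 5.1 give $\operatorname{dist}(y,V(t+r))^2\le CN(6\rho)$. Apply (5.2) with $R=\sqrt r$.

(c) Let $d\mu=|\nabla y|^2dx$. Let $B_j$ be obtained by averaging $B$ over the squares of the nested grids of side $2^{-j}R$. On a square $Q$ of the $j$-th grid, $|B_{j+1}-B_j|\le C\|\nabla B\|_{L^2(Q)}$. By (5.2) for points,

$$\|B_{j+1}-B_j\|^2_{L^2(\mu)}\le C2^{-2\alpha j}\big(\|y\|^2+R^2\|F\|_2^2\big)\|\nabla B\|_2^2 .$$

Also $\|B_0\|^2_{L^2(\mu)}\le CR^{-2}\|B\|_2^2\|y\|^2$, and $B_j\to B$ a.e. We may assume $B,y\ne0$. Sum the norms and choose

$$R^2=\frac{\|B\|_2\|y\|}{\|\nabla B\|_2\|F\|_2},$$

which is bounded by Poincaré's inequality. ∎

**Proposition 5.3 (maximal regularity).** *Let $I=(s,s')$ and $B\in L^\infty(I;L^2)\cap L^2(I;H^1_0)$. Suppose that $\|\nabla B\|_{2,2}$ is sufficiently small in terms of a bound for $\|B\|_{L^\infty L^2}$. Let $\mathcal B$ be a linear first-order operator in $x$ with $|\mathcal By|\le B|\nabla y|$ pointwise.*

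*For $G\in L^2(I;L^2)$ and $y_s\in V(s)$, each of the problems*

$$A(t)y=G-y'-\mathcal By,\qquad y(s)=y_s,\tag{5.3}$$

$$A(t)y=G+y'-\mathcal By,\qquad y(s')=0,\tag{5.4}$$

*has a solution on $I$ with*

$$\|y'\|_{2,2}+\|\mathcal By\|_{2,2}+\sup_I\|y\|\le C\big(\|G\|_{2,2}+\|y_s\|\big).$$

*For (5.4) the term $\|y_s\|$ is omitted. The constant does not depend on $I$.*

*Proof.* We use the following identity. If $A(t)y=F$ and $\tilde y\in V(t)$, then

$$\|y-\tilde y\|^2+\|y\|^2-\|\tilde y\|^2=2(F,y-\tilde y).\tag{5.5}$$

In Steps 1–3 we take $\mathcal B=0$ and solve on the whole line $\mathbb R$.

**Step 1: discretization.** Let $\partial_hy(t)=(y(t)-y(t-h))/h$ for the forward problem (5.3), and $\partial_hy(t)=(y(t)-y(t+h))/h$ for the backward problem (5.4). In both cases $\int(\partial_hy,y)\ge0$.

The Lax–Milgram lemma on $\{y\in L^2(\mathbb R;V):y(t)\in V(t)\text{ a.e.}\}$ gives a solution of

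$$A(t)y=F:=G-\partial_hy,\qquad\|y\|_{L^2V}\le C\|G\|_{2,2}.$$

We claim that $\|\partial_hy\|_{2,2}\le C\|G\|_{2,2}$ along a sequence $h\to0$. Integrating (5.5) with $\tilde y=y(t+r)$ gives

$$\int\|y(t)-y(t+r)\|^2dt=2\int\big(F(t),y(t)-y(t+r)\big)dt\qquad(r>0).\tag{5.6}$$

For the backward problem, $r=h$ gives $\int(F,\partial_hy)\ge0$, which proves the claim.

**Step 2: the forward problem.** Put $\mathcal N=\|G\|_{2,2}+\|\partial_hy\|_{2,2}$, so that $\|F\|_{2,2}\le\mathcal N$. For $r=2^jh$ we have $\|y-y(\cdot+r)\|_{2,2}\le r\mathcal N$. Hence (5.6) gives

$$\int\|y(t)-y(t+r)\|^2dt\le2r\mathcal N^2.\tag{5.7}$$

Let $J_r(t)=\Pi(t)-\Pi(t+r)$ and

$$Q(r)^2=\frac1r\int\|J_r(t)y(t)\|^2dt=\frac1r\int\operatorname{dist}\big(y(t),V(t+r)\big)^2dt .$$

The projections $J_r(t)$ and $J_r(t+r)$ are mutually orthogonal, with sum $J_{2r}(t)$. Therefore

$$\begin{aligned}2rQ(2r)^2&=\int\big(\|J_r(t)y(t)\|^2+\|J_r(t+r)y(t)\|^2\big)dt,\\2rQ(r)^2&=\int\big(\|J_r(t)y(t)\|^2+\|J_r(t+r)y(t+r)\|^2\big)dt .\end{aligned}$$

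Put $\zeta(t)=\Pi(t+r)(y(t+r)-y(t))$. By the triangle inequality,

$$|Q(r)-Q(2r)|^2\le\frac1{2r}\int\|J_r(t+r)\zeta(t)\|^2dt .$$

Since $V(t+r)\subset V(t)$, we have $A(t+r)\zeta(t)=F(t+r)-F(t)$. Lemma 5.2(b) and (5.7) now give $|Q(r)-Q(2r)|\le Cr^{\epsilon_1}\mathcal N$. Summing over dyadic scales yields

$$Q(h)\le Q(r)+Cr^{\epsilon_1}\mathcal N\le Cr^{-1/2}\|G\|_{2,2}+Cr^{\epsilon_1}\mathcal N\qquad(r=2^jh\le r_1).\tag{5.8}$$

Next let $y(t)-e(t)$ be the projection of $y(t)$ onto $V(t+h)$ for the squared norm $\|\cdot\|^2+h^{-1}\|\cdot\|_2^2$. By Lemma 5.2(a),

$$\int\|e\|^2dt\le ChQ(h)^2,\qquad\|e\|_{2,2}\le ChQ(h).$$

Use (5.5) at time $t+h$ with $\tilde y=y(t)-e(t)$. Since $((y(t),e(t)))=(F(t),e(t))$, we get

$$2\big(F(t+h),\,h\,\partial_hy(t+h)+e(t)\big)\ge\|y(t+h)\|^2-\|y(t)\|^2+2(F(t),e(t))-\|e(t)\|^2 .$$

Integrate in $t$ and divide by $2h$:

$$\|\partial_hy\|^2_{2,2}-\int(G,\partial_hy)\,dt\le C\mathcal NQ(h)+CQ(h)^2 .$$

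Hence $\mathcal N\le C(\|G\|_{2,2}+Q(h))$. Insert (5.8), fix $r$ small enough to absorb $Cr^{\epsilon_1}\mathcal N$, and take $h=2^{-j}r$. This proves the claim.

**Step 3: the limit.** A weak limit as $h\to0$ solves $A(t)y=F:=G\mp y'$ on $\mathbb R$, with $\|y'\|_{2,2}\le C\|G\|_{2,2}$. It is unique in $H^1(\mathbb R;L^2)\cap L^2(\mathbb R;V)$ by the energy identity.

Integrating (5.5), with $\tilde y=y(\cdot+r)$, over $(t,\infty)$ gives

$$\frac1r\int_t^{t+r}\|y\|^2\le2\|F\|_{2,2}\|y'\|_{2,2}.$$

This bounds $\sup\|y\|$.

**Step 4: data and lower-order terms.** For (5.4), extend $G$ by zero. The energy identity gives $y=0$ for $t\ge s'$.

For (5.3), replace the family by $V(\max(t,s))$. Let $A_s$ be the positive self-adjoint operator of the form $((\cdot,\cdot))$ on $V(s)$, acting in the $L^2$ closure of $V(s)$. For $t<s$ put $\eta(t)=e^{(t-s)A_s}y_s$ and $G=2\eta'$, and put $G=0$ for $t>s'$. Then $\int_{-\infty}^s\|\eta'\|_2^2=\frac12\|y_s\|^2$, and $\eta$ solves the forward equation on $(-\infty,s)$. The energy identity gives $y=\eta$ there, so $y(s)=y_s$.

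Finally, by Lemma 5.2(c), the linear map sending $(G,y_s)$ to $\mathcal By\in L^2(I;L^2)$ has norm at most $1/2$ when $\|\nabla B\|_{2,2}$ is small. A Neumann series completes the proof. ∎

## 6. Dependence of the flow on the free boundary

Let $(u_i,w_i,v_i)$, $i=1,2$, be weak solutions that agree up to a time $t_0\ge0$. As before, $t_0$ is taken as the origin of time. We work on a short interval $(0,\tau)$, with constants independent of $\tau$. Put $z=v_1-v_2$.

We estimate $z$ under the hypothesis

$$V_1(\lambda t)\subset V_2(t),\qquad V_2(\lambda t)\subset V_1(t)\qquad(0\le t\le t_1),\tag{6.1}$$

where $1\le\lambda\le2$ and $t_1\le\tau/2$.

### 6.1. Navier–Stokes flow in two dimensions

Assume the hypotheses of Theorem B(a). Put

$$\omega^2=\int_0^\tau\big(\|v_1\|^2+\|v_2\|^2+\|g\|_2^2\big)dt,$$

so that $\omega\to0$ as $\tau\to0$. For small $\tau$, Proposition 5.3 applies on subintervals of $(0,\tau)$ with $B=|v_1|+|v_2|$.

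For a function satisfying $A(t)y=F$ on $(0,\tau)$, define

$$[y]^2=\int_0^\tau t\big(\|y'\|_2^2+\|F\|_2^2\big)dt+\sup_{0<t<\tau}t\|y(t)\|^2 .$$

**Lemma 6.1.** *For small $\tau$ we have $A_i(t)v_i=F_i:=g-v_i'-v_i\cdot\nabla v_i$ a.e. on $(0,\tau)$, and $[v_i]\le C\omega$.*

*Proof.* Drop the index $i$. Let $s\in(0,\tau)$ be a Lebesgue point of $v$ with $v(s)\in V(s)$. Let $y$ solve (5.3) on $(s,\tau)$ with $G=g$, $\mathcal B=v\cdot\nabla$ and $y_s=v(s)$. Cutting off (1.4) at time $s$ and subtracting the equation for $y$ gives

$$\int_s^\tau\big[(v-y,-\phi'-v\cdot\nabla\phi)+((v-y,\phi))\big]dt=0\tag{6.2}$$

for all $\phi\in H^1(s,\tau;V)$ with $\phi(t)\in V(t)$ and $\phi(\tau)=0$.

Forward averages $h^{-1}\int_t^{t+h}\phi$ preserve the constraint $\phi(t)\in V(t)$, and $v,y\in L^4(\Omega\times(s,\tau))$. So (6.2) extends to such $\phi$ in $H^1L^2\cap L^2V$. Take for $\phi$ the solution of (5.4) with $G=v-y$ and $\mathcal B=-v\cdot\nabla$. This gives $v=y$.

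Thus, for a.e. $s$,

$$\int_s^\tau\big(\|v'\|_2^2+\|F\|_2^2\big)dt+\sup_{(s,\tau)}\|v\|^2\le C\big(\|v(s)\|^2+\omega^2\big).$$

Integrate in $s$. ∎

**Proposition 6.2.** *Under (6.1), $\|z\|_{L^2(0,t_1;L^2)}\le C(\lambda-1)\sqrt{t_1}$.*

*Proof.* Write $y^\mu(t)=y(\mu t)$. Suppose $y\in L^2V$ satisfies $A(t)y=F$ for a nonincreasing family, and $1\le\mu\le4$. Suppose also that either $\mu t_1\le\tau$, or $y$ and $F$ vanish after $t_1$. Then

$$\int_0^{t_1}\|y-y^\mu\|_2^2\,\frac{dt}t\le(\mu-1)^2[y]^2,\qquad\int_0^{t_1}\|y-y^\mu\|^2dt\le C(\mu-1)[y]^2 .\tag{6.3}$$

The first bound follows from $y^\mu(t)-y(t)=\int_1^\mu t\,y'(\sigma t)\,d\sigma$ and Minkowski's inequality. The second follows from the first, from (5.5) with $\tilde y=y^\mu$, and from

$$\int_0^{t_1}\big(\|y^\mu\|^2-\|y\|^2\big)dt\le\int_{t_1}^{\mu t_1}\|y\|^2dt\le(\mu-1)[y]^2 .$$

For $\phi\in V$ define

$$\langle\mathcal Lz,\phi\rangle=(z'+v_1\cdot\nabla z+z\cdot\nabla v_2,\phi)+((z,\phi))=((z,\phi))-(F_1-F_2,\phi).$$

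This vanishes when $\phi\in V_1(t)\cap V_2(t)$. By (6.1), $z^\lambda(t)$ belongs to that intersection for a.e. $t\le t_1$.

**Step 1: $z(t)\to0$ in $L^2$ as $t\downarrow0$.** A field $\phi\in V_1(t)\cap V_2(t)$ is admissible for both solutions at all earlier times, and $z=0$ before time $0$. So (1.4) gives

$$|(z(t),\phi)|\le C\|\phi\|\int_0^t\big(\|z\|+\|v_1\|_4^2+\|v_2\|_4^2\big)ds=o(\sqrt t)\,\|\phi\| ,$$

because the integrand is square integrable. Take $\phi=z^\lambda(t)$, for which $\|\phi\|\le Ct^{-1/2}$. Then $(z(t),z^\lambda(t))\to0$. Also

$$\|z(t)-z^\lambda(t)\|_2^2\le\log\lambda\int_t^{\lambda t}s\|z'\|_2^2\,ds\to0 .$$

Together these give the claim.

**Step 2: an energy estimate.** Since $\langle\mathcal Lz,z\rangle=\langle\mathcal Lz,z-z^\lambda\rangle$, Ladyzhenskaya's inequality gives

$$\tfrac12\tfrac d{dt}\|z\|_2^2+\|z\|^2\le C\|v_2\|\,\|z\|_2\|z\|+\|z\|\,\|z-z^\lambda\|+\|F_1-F_2\|_2\|z-z^\lambda\|_2 .$$

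Apply (6.3) to $v_1$ and $v_2$, and use Gronwall's lemma:

$$\int_0^{t_1}\|z\|^2dt\le C(\lambda-1).\tag{6.4}$$

**Step 3: duality.** Let $\phi$ solve (5.4) on $(0,t_1)$ for the larger admissible family $V_1(t/\lambda)$, with

$$G=z,\qquad\mathcal B\phi=-v_1\cdot\nabla\phi-\textstyle\sum_jv_2^j\nabla\phi^j .$$

Extend $\phi$ by zero after $t_1$. By Proposition 5.3, $[\phi]\le C\sqrt{t_1}\,\|z\|_{L^2(0,t_1;L^2)}$.

By (6.1), $z(t)\in V_1(t/\lambda)$, so we may test the equation for $\phi$ with $z$. Moreover $\phi(\lambda^2t)\in V_1(\lambda t)\subset V_1(t)\cap V_2(t)$. Integrating by parts with the help of Step 1, we find

$$\int_0^{t_1}\|z\|_2^2\,dt=\int_0^{t_1}\langle\mathcal Lz,\phi\rangle\,dt=\int_0^{t_1}\langle\mathcal Lz,\phi-\phi^{\lambda^2}\rangle\,dt .$$

By (6.3) and (6.4), the right side is at most

$$\int_0^{t_1}\big(\|z\|\,\|\phi-\phi^{\lambda^2}\|+\|F_1-F_2\|_2\|\phi-\phi^{\lambda^2}\|_2\big)dt\le C(\lambda-1)[\phi].$$

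The bound for $[\phi]$ finishes the proof. ∎

### 6.2. Creeping flow in two and three dimensions

Now $v_i(t)=\Pi_i(t)y_g$. Let $\mathcal K$ be the fundamental solution of $\Delta$ on $\mathbb R^n$. Denoting components by superscripts, put

$$\Psi^{jk}=\partial_k\mathcal K*z^j-\partial_j\mathcal K*z^k .$$

Then $\Psi$ is antisymmetric, $\Psi(\cdot,t)\in H^2_{\rm loc}$, and $z^j=\sum_k\partial_k\Psi^{jk}$.

**Proposition 6.3.** *(a) Under (6.1),*
$$\sup_{x\in\overline\Omega}\int_0^{t_1}|\Psi(x,t)|\,dt\le C(\lambda-1)t_1 .$$

*(b) There is $v^*\in L^6(\Omega)$ such that $|v_1(t)|\le v^*$ a.e., for every $t$.*

*Proof.* (a) Let $J(t)=\Pi_1(t/\lambda)-\Pi_1(\lambda t)$. For $y\in V$ put $m(t)=\|\Pi_1(t)y\|^2$. Then

$$\int_0^{t_1}\|J(t)y\|^2dt=\lambda\int_0^{t_1/\lambda}m-\frac1\lambda\int_0^{\lambda t_1}m\le2(\lambda-1)t_1\|y\|^2 .$$

By (6.1), each $\Pi_i(t)-\Pi_1(\lambda t)$ is an orthogonal projection whose range lies in that of $J(t)$. Hence $|((z(t),y))|\le2\|J(t)y_g\|\,\|J(t)y\|$. The Cauchy–Schwarz inequality gives

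$$\int_0^{t_1}|((z(t),y))|\,dt\le C(\lambda-1)t_1\|y\| .$$

Since $\nabla\mathcal K\in L^{6/5}_{\rm loc}$ and $V\subset L^6$, the functionals $z\mapsto\Psi^{jk}(x)$ are bounded on $V$, uniformly in $x\in\overline\Omega$. Apply the last estimate to their Riesz representatives.

(b) We have $\|v_1(t)-v_1(s)\|^2=\big|\,\|v_1(t)\|^2-\|v_1(s)\|^2\big|$. Thus $v_1(t)$ is a $\frac12$-Hölder function, with values in $L^6$, of the bounded parameter $\|v_1(t)\|^2$.

Extend this function to a compact interval $I$, by continuity and by affine interpolation across gaps. It then belongs to

$$C^{1/2}(I;L^6)\subset W^{1/3,6}(I;L^6)=L^6(\Omega;W^{1/3,6}(I))\subset L^6(\Omega;C(I)).$$

Let $v^*$ be the supremum of its modulus over $I$. ∎

## 7. Proof of Theorem B

Suppose that two weak solutions agree up to a finite maximal time $t_0\ge0$. Take $t_0$ as the origin and use the notation of Section 6. We show that they agree on $(0,\tau/2)$ for small $\tau$, which is a contradiction.

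**Step 1: a gradient bound for the nutrient.** In both cases of the theorem,

$$\|v_2(t)\|_6\le\delta(\tau)\,t^{\frac n{12}-\frac12}\quad(0<t<\tau),\qquad\delta(\tau)\to0\ \text{ as }\tau\to0 .$$

In case (a) this follows from $\|v\|_6\le C\|v\|_2^{1/3}\|v\|^{2/3}$ and Lemma 6.1. In case (b), $\|v_2\|_6$ is bounded.

Consider the linear problem

$$y_t-\operatorname{div}(d(u_2)\nabla y)=-v_2\cdot\nabla y-f(w_2)u_2,\qquad y(0)=w_2(0).$$

For $j=0,1$ we have $\int_0^t(t-s)^{-\frac j2-\frac n{12}}s^{\frac n{12}-1}ds=Ct^{-j/2}$. By (2.3), the Duhamel map is therefore a contraction, for small $\tau$, in the norm $\sup_t(\|y\|_\infty+\sqrt t\,\|\nabla y\|_\infty)$.

Its fixed point $y$ is a bounded energy solution, because the right side lies in $L^1L^2$. Testing the equation for $y-w_2$ with $y-w_2$ gives $y=w_2$. Hence

$$\|\nabla w_2(t)\|_\infty\le Ct^{-1/2}.\tag{7.1}$$

**Step 2: the free boundaries.** Put $\zeta=w_1-w_2$ and

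$$\Theta=\sup_{0<t\le\tau/2}t^{-1}|\zeta|_{\infty,t}\le1 .$$

Apply Proposition 3.2 with $a_i=f(w_i)-b$ and any $t_1\le\tau/2$. Splitting $(0,t_1)$ into dyadic intervals and using $\gamma<1$ gives $\theta\le C\Theta t_1$. For small $\tau$, hypothesis (6.1) therefore holds, with

$$\lambda-1\le C\Theta t_1,\qquad|u_1-u_2|_{\infty,t_1}\le C\Theta t_1^2 .\tag{7.2}$$

**Step 3: the nutrient difference.** We have $\zeta(0)=0$ and

$$\zeta_t-\operatorname{div}\big(d(u_1)\nabla\zeta+\mathbf F_1+\mathbf F_2\big)=h_1+h_2,$$

where

$$\begin{aligned}\mathbf F_1&=(d(u_1)-d(u_2))\nabla w_2,&h_1&=f(w_2)u_2-f(w_1)u_1,\\\mathbf F_2&=-v_1\zeta,&h_2&=-z\cdot\nabla w_2 .\end{aligned}$$

We estimate the contribution of each source to $|\zeta|_{\infty,t}$ for $t\le\tau/2$. The weight in (7.1) is handled by summing over the intervals $(s/2,s)$ with $s=2^{-j}t$.

By (7.1) and (7.2), $|\mathbf F_1|_{\infty,t}\le C\Theta t^{3/2}$ and $|h_1|_{\infty,t}\le C\Theta t$. By (2.4), these two sources contribute at most $C\Theta t^2$.

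*The remaining sources in case (a).* Proposition 6.2 and (7.2) give $\|z\|_{L^2(0,s;L^2)}\le C\Theta s^{3/2}$. With (7.1) this yields $|h_2|_{2,t}\le C\Theta t^{3/2}$. By (2.4) with $\ell=2$, the contribution of $h_2$ is at most $C\Theta t^2$.

For $\mathbf F_2$ we use, for a.e. $x$,

$$\sup_{(s/2,s)}|v_1|^3\le\frac2s\int_{s/2}^s|v_1|^3+3\int_{s/2}^s|v_1|^2|v_1'| .$$

We have $\|v_1\|^2_{L^4(\Omega\times(0,\tau))}\le C\omega$. Together with Lemma 6.1, this bounds the integral of the right side over $\Omega$ by $C\omega s^{-1/2}$. Consequently

$$|\mathbf F_2|_{3,t}\le C\sum_{s=2^{-j}t}\omega^{1/3}s^{-1/6}\,\Theta s\le C\omega^{1/3}\Theta t^{5/6}.$$

By (2.4) with $r=3$, the contribution of $\mathbf F_2$ is at most $C\omega^{1/3}\Theta t$. Altogether,

$$\Theta\le C(\tau+\omega^{1/3})\,\Theta .\tag{7.3}$$

*The remaining sources in case (b).* By Proposition 6.3(b), $|\mathbf F_2|_{6,t}\le C\Theta t$. By (2.4), its contribution is at most $C\Theta t^{5/4}$.

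For $h_2$, write $z^j=\sum_k\partial_k\Psi^{jk}$ and integrate by parts. The second derivatives of $w_2$ cancel by antisymmetry. After approximating $w_2$ by smooth functions, we obtain for every Lipschitz $\varphi$

$$\Big|\int_\Omega(z\cdot\nabla w_2)\varphi\Big|\le C\|\nabla w_2\|_\infty\Big(\int_\Omega|\Psi||\nabla\varphi|+\int_{\partial\Omega}|\Psi||\varphi|\Big).$$

Use this in Duhamel's formula, with $\varphi$ the Green function. Integrated over a time interval of length $t$, the Gaussian majorant of $|\nabla_y\mathcal G|$ has integral at most $C\sqrt t$ over $\Omega$. The majorant of $|\mathcal G|$ has integral at most $C\sqrt t$ over $\partial\Omega$. By Proposition 6.3(a) and (7.2),

$$\sup_{x\in\overline\Omega}\int_0^t|\Psi(x,s)|\,s^{-1/2}ds\le C\Theta t^{3/2}.$$

So $h_2$ contributes at most $C\Theta t^2$. Altogether,

$$\Theta\le C\tau^{1/4}\,\Theta .\tag{7.4}$$

**Step 4: conclusion.** For small $\tau$, inequality (7.3) or (7.4) forces $\Theta=0$. Thus $w_1=w_2$ on $(0,\tau/2)$, and (7.2) gives $u_1=u_2$ and $\lambda=1$. Finally $v_1=v_2$, by Proposition 6.2 in case (a) and by (1.5) in case (b). This contradicts the maximality of $t_0$. ∎
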